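\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Short Proofs of Streaming Lower Bounds for Monotone Submodular
Maximization under Cardinality and Matroid Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider maximizing a monotone submodular function over sets of size at most
$K$, in one pass over a stream of $n$ elements. Huang, Kakimura, Mauras, and
Yoshida proved that, for large $K$, beating the ratio $\frac{2}{2+\sqrt2}$
requires storing $\Omega(n/K^2)$ elements. Feldman, Norouzi-Fard, Svensson, and
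Zenklusen then lowered the ratio to $\frac12$, with a space bound of
$\Omega(n/K^3)$ in a more general model.

We give a one-page, self-contained proof that strengthens the theorem of Huang
et al.\ in both ratio and space: an algorithm with ratio
$\frac12+\frac{1}{2\sqrt K}+\varepsilon$ must store $\varepsilon\lfloor n/K\rfloor$
elements. The hard function is a coverage function of the type introduced by
Feldman et al. We choose its weights so that the analysis reduces to the
inequality $2xy\le x^2+y^2$ and a telescoping sum.

We also give a short proof of the companion bound for a partition matroid of
rank $K$: the ratio $\frac{K}{2K-1}+\varepsilon$ requires storing
$\varepsilon\lfloor n/K\rfloor$ elements.
\end{abstract}

\section{Introduction}

Let $E$ be a set of $n$ elements. A function $f\colon 2^E\to\bbR_+$ is
\emph{monotone submodular} if, for each $e\in E$, the marginal return
$f(S\cup\{e\})-f(S)$ is non-negative and does not increase as
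$S\subseteq E\setminus\{e\}$ grows. A basic example is a \emph{coverage
function} $f(S)=\Pr[\bigcup_{e\in S}A_e]$, where the $A_e$ are events in a
probability space. We study two problems for monotone submodular $f$:
\begin{align*}
\text{(Cardinality constraint)}&\quad \max\{f(S) : |S|\le K\},\\
\text{(Partition matroid constraint)}&\quad
\max\{f(S) : |S\cap C_i|\le 1 \text{ for } i=1,\dots,K\},
\end{align*}
where $C_1,\dots,C_K$ is a partition of $E$.

In the streaming setting, an algorithm sees each element once and can keep only
a few of them. Under a cardinality constraint, the ratio $\frac12-\varepsilon$
is attainable with $O(K/\varepsilon)$ elements~\cite{BMKK,KMZLK}. McGregor and
Vu~\cite{MV} gave a space lower bound for ratios above $1-\frac1e$.
Norouzi-Fard et al.~\cite{NTM} gave one for ratios above $\frac{K}{2K-1}$,
provided that $f$ is evaluated only on feasible sets. Huang, Kakimura, Mauras,
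and Yoshida~\cite{HKMY} were the first to go below $1-\frac1e$ without this
proviso. Their main theorem states that, for large $K$, the ratio
$\frac{2}{2+\sqrt2}+\varepsilon$ requires $\Omega(n/K^2)$ space. They also
state that, for a partition matroid, the ratio $\frac{K}{2K-1}+\varepsilon$
requires $\Omega(n/K)$ space. Shortly afterwards, Feldman, Norouzi-Fard,
Svensson, and Zenklusen~\cite{FNSZ} reached the optimal threshold $\frac12$ for
a cardinality constraint.

\subsection{Our contributions}

\begin{table}[t]
\centering
\caption{Lower bounds when infeasible sets may be queried. The bound
of~\cite{FNSZ} allows an arbitrary encoding of the memory.}\label{tab:intro}
\medskip
\begin{tabular}{llll}
\toprule
Constraint & Approximation ratio & Space & Reference\\
\midrule
Cardinality & $\frac{2}{2+\sqrt2}+\varepsilon$, $K$ large & $\Omega(n/K^2)$ & \cite{HKMY}\\[3pt]
 & $\frac12+\varepsilon$, $K$ large & $\Omega(\varepsilon n/K^3)$ & \cite{FNSZ}\\[3pt]
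 & $\frac12+\frac1{2\sqrt K}+\varepsilon$ & $\varepsilon\lfloor n/K\rfloor$ & Theorem~\ref{thm:card}\\[3pt]
\midrule
Matroid & $\frac{K}{2K-1}+\varepsilon$ & $\Omega(n/K)$ & \cite{HKMY}\\[3pt]
 & $\frac{K}{2K-1}+\varepsilon$ & $\varepsilon\lfloor n/K\rfloor$ & Theorem~\ref{thm:matroid}\\
\bottomrule
\end{tabular}
\end{table}

We give short proofs of both lower bounds of~\cite{HKMY}, in the model of that
paper. No earlier result is used in the proofs.

\begin{definition}[Element-store model~\cite{HKMY}]
An algorithm has a \emph{store} of elements, initially empty, and an auxiliary
memory. When an element $e$ arrives, the algorithm may evaluate $f$ on any sets
made of stored elements and $e$. It then updates the auxiliary memory and
decides which of these elements to keep. At the end it outputs a feasible subset
of the store.
\end{definition}

A randomized algorithm has \emph{approximation ratio} $\alpha$ if, on every
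input, the expected value of its output is at least $\alpha$ times the optimum.
Our bounds count only the maximum size of the store. The auxiliary memory, the
running time, and the number of queries are unrestricted.

\begin{theorem}\label{thm:card}
Let $K\ge1$, $n\ge2K$, and $\varepsilon>0$. In the element-store model, every
randomized algorithm with approximation ratio
$\frac12+\frac1{2\sqrt K}+\varepsilon$ under the cardinality constraint $K$
stores at least $\varepsilon\lfloor n/K\rfloor$ elements on some input with $n$
elements.
\end{theorem}

\begin{theorem}\label{thm:matroid}
The same conclusion holds for the approximation ratio
$\frac{K}{2K-1}+\varepsilon$ under a partition matroid constraint of rank $K$.
\end{theorem}

We have $\frac12+\frac1{2\sqrt K}\le\frac{2}{2+\sqrt2}$ whenever
$K\ge17+12\sqrt2$, that is, for $K\ge34$. Thus Theorem~\ref{thm:card} implies
the main theorem of~\cite{HKMY}, with a space bound larger by a factor of $K$.
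Table~\ref{tab:intro} compares the results.

Some condition on $K$ is necessary here. The theorem is printed in~\cite{HKMY}
for every $K$, but its proof lets $K\to\infty$. The printed statement fails for
$K\le3$, because an algorithm in the same paper attains
$\frac{K}{2K-1}-\varepsilon\ge\frac35-\varepsilon$ in space independent of $n$.
For each fixed $K$, the proof in~\cite{HKMY} gives a threshold strictly above
$\frac{2}{2+\sqrt2}$. Appendix~\ref{sec:small} recovers those thresholds as
well, so no case established there is lost. The appendix is not used for either
theorem.

\subsection{Our techniques}

\paragraph{Cardinality constraint.}
The stream consists of $K$ classes, each hiding one red element among many blue
ones. Every element tosses a biased coin. It covers the outcomes in which it
shows heads while the red elements of all earlier classes show tails. The red
elements together cover everything. However, the definition does not mention
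the red element of a class until the next class arrives, and by then the
algorithm has probably discarded it.

The main task is to show that any $K$ blue elements, however they are spread
over the classes, cover little more than one half. The marginal return of a
blue element has the form $pxy$. Here $p$ is its probability of heads, $x$ is
the probability that the previously chosen blue elements show tails, and $y$ is
the same probability for the earlier red elements. Up to a small error, $4pxy$
is at most the decrease in $x^2$ caused by this element plus the decrease in
$y^2$ caused by its class. The decreases in $x^2$ sum to at most $1$. We choose
the biases so that $y^2$ decreases by exactly $1/K$ in every class, and then the
second terms also sum to at most $1$.

\paragraph{Comparison with earlier proofs.}
The closest earlier work is~\cite{FNSZ}. Apart from the weights, our coverage
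function is theirs, and so is the idea of letting elements cover random parts of
what the earlier hidden elements leave uncovered. Their proof defines the
weights by a nonlinear recurrence, estimates them using harmonic numbers, and
bounds the value of a set with no hidden element through a concave maximization
problem. Our contribution is to replace these three steps by the explicit
choice~\eqref{eq:bias} and the single inequality~\eqref{eq:key}.

Their proof also uses a reduction from a multi-party communication problem.
That step gives a bound in a more general model, which we do not claim, and
their threshold approaches $\frac12$ faster than ours. In the element-store
model the reduction can be replaced by a standard averaging argument (see,
e.g.,~\cite[Appendix~B]{AEFNS}). We bound the expected \emph{value} of the red
elements retained, rather than the probability of retaining any, and this gives
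the space bound $\varepsilon\lfloor n/K\rfloor$. Compared with~\cite{HKMY}, the
cardinality proof needs no case analysis for submodularity and no tracking of a
canonical execution.

\paragraph{Matroid constraint.}
The colored classes come from~\cite{HKMY}, as does the idea of reaching exactly
$\frac{K}{2K-1}$ by a recursion that is quadratic in the number of elements
taken from a class. We use a different recursion, in which indistinguishability
is immediate and submodularity follows from a product rule.

\subsection{Related work}

For a matroid constraint and memory nearly linear in $K$, Chakrabarti and
Kale~\cite{CK} obtained the ratio $\frac14$, and Feldman et al.~\cite{FLNSZ}
improved it to $0.3178$. Hajiaghayi, Mittal, and Monemizadeh~\cite{HMM} recently
showed that $0.31857$ cannot be exceeded with $K\operatorname{polylog}n$ bits.
Theorem~\ref{thm:matroid} concerns a different regime: it applies to each fixed
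$K$ and forces memory linear in $n$. Recursive objectives in which a wrong
choice in one stage discounts all later stages have also been used in lower
bounds for submodular matching~\cite{FNSZ2,HMY}.

\subsection{Organization}

Section~\ref{sec:card} contains the whole proof of Theorem~\ref{thm:card}.
Section~\ref{sec:matroid} changes the hard function to obtain
Theorem~\ref{thm:matroid}. Appendix~\ref{sec:small} deals with small $K$.

\section{Lower Bounds for Cardinality Constraints}\label{sec:card}

Split $E$ into classes $C_1,\dots,C_K$, each of size at least
$m=\lfloor n/K\rfloor\ge2$. Fix a stream that lists $C_1$ first, then $C_2$, and
so on. Given $r=(r_1,\dots,r_K)\in C_1\times\dots\times C_K$, call the elements
of $R=\{r_1,\dots,r_K\}$ \emph{red} and all other elements \emph{blue}. The
objective will depend on $r$, but the stream and the constraint will not.

\begin{lemma}\label{lem:card}
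Let $\rho=\frac12+\frac1{2\sqrt K}$. There are functions
$f_r\colon2^E\to[0,1]$, one for each $r$, with the following properties.
\begin{enumerate}
\itemsep=0pt
\item[(i)] $f_r$ is monotone submodular.
\item[(ii)] \textup{[Indistinguishability]} If
$S\subseteq C_1\cup\dots\cup C_i$, then $f_r(S)$ does not depend on
$r_i,\dots,r_K$.
\item[(iii)] \textup{[Optimal value]} The numbers $w_i=f_r(\{r_i\})$ do not
depend on $r$, and $f_r(R)=\sum_i w_i=1$.
\item[(iv)] \textup{[Output value]} $f_r(S)\le\rho$ for every feasible set $S$
of blue elements.
\end{enumerate}
\end{lemma}

We first deduce the theorem from the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:card}]
Consider an algorithm with ratio $\rho+\varepsilon$ that stores at most $s$
elements. Choose $r$ uniformly at random and run the algorithm on $f_r$. Let $T$
be the output, and let $S_i$ be the store just after the last element of $C_i$
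has been processed.

All queries up to that moment are subsets of $C_1\cup\dots\cup C_i$. By~(ii),
the set $S_i$ is therefore determined by $r_1,\dots,r_{i-1}$ and the random bits
of the algorithm, and so it is independent of $r_i$. A discarded element never
returns. Hence
\[
\Pr[r_i\in T]\le\Pr[r_i\in S_i]\le\frac sm .
\]
The set $R$ is feasible and has value $1$, and $T\setminus R$ is a feasible set
of blue elements. The approximation guarantee, submodularity, (iii), and (iv)
now give
\[
\rho+\varepsilon\le\Ex[f_r(T)]
\le\Ex[f_r(T\setminus R)]+\sum_{i=1}^K w_i\Pr[r_i\in T]
\le\rho+\frac sm .
\]
Thus $s\ge\varepsilon m$.
\end{proof}

\subsection{Construction of the Hard Function}

Define
\begin{equation}\label{eq:bias}
y_i=\sqrt{1-i/K}\quad(0\le i\le K),\qquad
p_i=1-\frac{y_i}{y_{i-1}}\quad(1\le i\le K).
\end{equation}
Give every element of $C_i$ its own independent coin, which shows heads with
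probability $p_i$. Then $y_i$ is the probability that $r_1,\dots,r_i$ all show
tails. For $e\in C_i$, let $A_e$ be the event that
\begin{center}
$e$ shows heads and $r_1,\dots,r_{i-1}$ all show tails,
\end{center}
and put
\[
f_r(S)=\Pr\Bigl[\,\bigcup_{e\in S}A_e\Bigr].
\]
The probability is over the coins only, so $f_r$ is a fixed function once $r$ is
given.

\subsection{Correctness of the Function}

\begin{proof}[Proof of Lemma~\ref{lem:card}]
Property~(i) holds because $f_r$ is a coverage function. Property~(ii) holds
because the events $A_e$ with $e\in C_1\cup\dots\cup C_i$ are defined without
reference to $r_i,\dots,r_K$. For~(iii), the events $A_{r_i}$ are disjoint, and
their probabilities $w_i=y_{i-1}-y_i$ sum to $1$.

For~(iv), let $S=\{e_1,\dots,e_\ell\}$ be a set of $\ell\le K$ blue elements,
listed in order of arrival. Let $x_j$ be the probability that $e_1,\dots,e_j$
all show tails, with $x_0=1$. If some $A_e$ with $e\in S$ occurs, then $A_{e_j}$
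occurs for the first $e_j$ that shows heads. Therefore
\[
f_r(S)=\sum_{j=1}^{\ell}
\Pr[\,e_1,\dots,e_{j-1}\text{ show tails and }A_{e_j}\text{ occurs}\,].
\]
Fix $j$, let $C_i$ be the class of $e_j$, and write $p=p_i$, $x=x_{j-1}$, and
$y=y_{i-1}$. Since $S$ contains no red element, the $j$-th term equals $pxy$ by
independence. From $x_j=(1-p)x$ and $y_i=(1-p)y$ we get
\[
px=x_{j-1}-x_j,\qquad
p(2-p)x^2=x_{j-1}^2-x_j^2,\qquad
(py)^2\le p(2-p)y^2=y_{i-1}^2-y_i^2=\frac1K .
\]
Using $2xy\le x^2+y^2$, we obtain
\begin{equation}\label{eq:key}
4pxy=p(2-p)\cdot2xy+2(px)(py)
\le\bigl(x_{j-1}^2-x_j^2\bigr)+\frac1K+\frac{2}{\sqrt K}\bigl(x_{j-1}-x_j\bigr).
\end{equation}
Summing over $j$ gives
$4f_r(S)\le1+\frac{\ell}{K}+\frac2{\sqrt K}\le4\rho$.
\end{proof}

\section{Lower Bounds for Matroid Constraints}\label{sec:matroid}

We keep the classes, the stream, and the colors of Section~\ref{sec:card}. A set
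is now feasible if it has at most one element in each class.

\begin{lemma}\label{lem:matroid}
For this constraint, there are functions $f_r\colon2^E\to[0,1]$ that satisfy
\textup{(i)--(iv)} of Lemma~\ref{lem:card} with $\rho=\frac{K}{2K-1}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
The proof of Theorem~\ref{thm:card} uses only (i)--(iv) and the feasibility of
$R$ and $T\setminus R$. It applies unchanged to the functions of
Lemma~\ref{lem:matroid}.
\end{proof}

\subsection{Construction of the Hard Function}

Write $z_+=\max\{z,0\}$. For $1\le i\le K$, let $d_i=2(K-i)+1$ and
$h_i(z)=(1-z/d_i)_+^2$. Starting from $g_{K+1}=0$, define
\begin{equation}\label{eq:rec}
g_i(S)=1-h_i\bigl(|S\cap C_i|\bigr)
+h_i\bigl(|(S\cap C_i)\cup\{r_i\}|\bigr)\,g_{i+1}(S),
\end{equation}
and put $f_r=g_1$. Note that $g_i(\emptyset)=0$, and that $g_i(S)$ depends on
$S$ only through its elements in $C_i\cup\dots\cup C_K$.

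\subsection{Correctness of the Function}

Call $u\colon2^E\to\bbR_+$ \emph{residual} if $-u$ has non-negative,
non-increasing marginal returns. For example, $S\mapsto\varphi(|S\cap B|)$ is
residual if $B\subseteq E$ and $\varphi$ is non-negative, non-increasing, and
convex. Sums of residual functions are residual. So are products: with
$S'=S\cup\{e\}$, we have
\[
u(S)v(S)-u(S')v(S')=\bigl(u(S)-u(S')\bigr)\,v(S)+u(S')\,\bigl(v(S)-v(S')\bigr),
\]
and all four factors on the right are non-negative and non-increasing in $S$.

\begin{proof}[Proof of Lemma~\ref{lem:matroid}]
\textbf{(i)} Let $b$ be the number of blue elements in $S\cap C_i$. Separating
the cases $r_i\in S$ and $r_i\notin S$ in~\eqref{eq:rec}, we find
\[
1-g_i(S)=\one[r_i\notin S]\,\bigl(h_i(b)-h_i(b+1)\bigr)
+h_i(b+1)\,\bigl(1-g_{i+1}(S)\bigr).
\]
For integers $b$, we have $h_i(b)-h_i(b+1)=(2d_i-2b-1)_+/d_i^2$. This expression
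and $h_i(b+1)$ are non-negative, non-increasing, and convex in $b$. The
indicator is also residual. By downward induction, $1-g_i$ is residual for
every $i$. Since $f_r(\emptyset)=0$, the function $f_r$ is monotone submodular
with values in $[0,1]$.

\smallskip\noindent
\textbf{(ii)} If $S\subseteq C_1\cup\dots\cup C_i$, then $g_{i+1}(S)=0$, and so
$g_i(S)=1-h_i(|S\cap C_i|)$. Computing $g_1(S)$ from this value uses only
$r_1,\dots,r_{i-1}$.

\smallskip\noindent
\textbf{(iii)} By~\eqref{eq:rec}, we have
$w_i=(1-h_i(1))\prod_{j<i}h_j(1)$ and $f_r(R)=\sum_iw_i$. This sum telescopes to
$1-\prod_{j=1}^Kh_j(1)$, which is $1$ because $h_K(1)=0$.

\smallskip\noindent
\textbf{(iv)} By monotonicity, we may assume that $S$ has exactly one blue
element in each class. We show by downward induction that
$g_i(S)=\frac{d_i+1}{2d_i}$. For $i=K$, both sides equal $1$. For $i<K$, write
$d=d_i\ge3$, so that $d_{i+1}=d-2$. Then
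\[
g_i(S)=1-\frac{(d-1)^2}{d^2}+\frac{(d-2)^2}{d^2}\cdot\frac{d-1}{2(d-2)}
=\frac{d+1}{2d}.
\]
As $d_1=2K-1$, we conclude that $f_r(S)=\frac{K}{2K-1}$.
\end{proof}

\appendix
\section{Small Values of \texorpdfstring{$K$}{K}}\label{sec:small}

For integers $h\ge K\ge2$, put $k=K-1$ and
\[
V=k(h+k)+\binom{h+1}2,\qquad
\rho(K,h)=\frac1V\max\left\{hK+\binom K2,\ k^2+\binom{h+1}2\right\}.
\]
The numbers $\rho(K,h)$ are the thresholds obtained in~\cite[Section~2]{HKMY}
before passing to the limit. For $K\le33$ they can be smaller than the threshold
of Theorem~\ref{thm:card}. We recover them by writing the function
of~\cite{HKMY} in closed form.

\begin{proposition}
Let $n\ge K$ and $m=\lfloor(n-1)/k\rfloor$. Under the cardinality constraint
$K$, the ratio $\rho(K,h)+\varepsilon$ requires storing at least
$\varepsilon m/k=\Omega(\varepsilon n/K^2)$ elements.
\end{proposition}

\begin{proof}
For integers $\alpha\ge0$ and $\gamma$, define
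\[
v(\alpha,\gamma)=
\begin{cases}
\alpha\gamma & \text{if }\gamma\ge\alpha-1,\\
\lfloor(\alpha+\gamma)_+^2/4\rfloor & \text{if }\gamma\le\alpha+1.
\end{cases}
\]
The two expressions agree where both apply, and $v\ge0$. Let
$\mu=\lfloor(\alpha+\gamma)_+/2\rfloor$. Using the first expression when
$\gamma\ge\alpha$ and the second otherwise, we get
\[
v(\alpha,\gamma)-v(\alpha-1,\gamma)=\max\{\gamma,\mu\}\quad(\alpha\ge1),\qquad
v(\alpha,\gamma)-v(\alpha,\gamma-1)=\min\{\alpha,\mu\}.
\]
Both differences are non-negative and non-decreasing in $\alpha$ and $\gamma$.

Let $e^*$ be the last element of the stream. Split the other elements into $k$
consecutive classes of size at least $m$. In each class, make one uniformly
random element red and the rest blue. For a set $S$ with $a$ red and $b$ blue
elements, put
\[
f(S)=V-v(k-a,\,k+h-b)-\one[e^*\notin S]\binom{(h-b)_++1}{2}.
\]
Both subtracted terms are residual, and $f(\emptyset)=0$. Hence $f$ is monotone
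submodular. Its maximum $V$ is attained by the red elements together with $e^*$.

Adding one element to a set of $b$ blue elements gains the same amount whether
that element is red or blue. The gain is $k+h-b$ if $b\le h$, and
$\lfloor(2k+h-b)_+/2\rfloor$ otherwise. Thus there is a non-decreasing concave
function $\varphi$ such that $f(S)=\varphi(|S|)$ whenever $S$ avoids $e^*$ and
has at most one red element. A feasible set with no red element has value at
most $\varphi(K)=hK+\binom K2$ if it avoids $e^*$, and at most
$V-v(k,h)=k^2+\binom{h+1}2$ if it contains $e^*$.

Now take an algorithm with ratio $\rho(K,h)+\varepsilon$ that stores at most $s$
elements, and run it on the monotone submodular function $\varphi(|S|)$. This
run is independent of the colors. With probability at least $1-ks/m$, no red
element is in the store at the end of its own class. In that case, every query
made before $e^*$ arrives contains at most one red element. The run on $f$ with
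the same random bits is then identical up to that point, so its output contains
no red element. Therefore $\rho(K,h)+\varepsilon\le\rho(K,h)+ks/m$.
\end{proof}

\end{document}
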